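# Dispersionful analogues of Benney's equations with multiple poles: the minimal number of fields.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krichever's extension of Benney's hierarchy is attached to a rational function with a pole of order $n$ at infinity and poles of orders $m_1,\dots,m_N$ at finite distance. When all $m_\alpha=1$, Enriquez, Orlov and Rubtsov found a dispersionful analogue whose flows at infinity have finite order. We treat arbitrary $m_\alpha$, and prove that the least number of fields in which an analogue can be written in finite order is $n-1+2\sum m_\alpha$. In particular, the original fields suffice only for simple finite poles. The lower bound assumes no Lax or Hamiltonian form. We also determine the dispersion law of the minimal systems, and show that in positive genus no finite number of fields suffices.

## 1. Introduction.

The genus zero part of a two-dimensional topological field theory is governed by a hierarchy of hydrodynamic type, and its higher genus part by a dispersive deformation of that hierarchy ([Du], [DZ]). Many hydrodynamic hierarchies come from meromorphic functions on curves ([Kr1], [Du]). A classical example is the layered form of Benney's long wave equations ([Be], [Za]), where the function is rational with simple poles. Krichever allowed poles of arbitrary orders, attached a series of flows to each of them, and asked for dispersionful analogues of the resulting hierarchy.

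Enriquez, Orlov and Rubtsov ([EOR]) answered this question for simple finite poles. Their Lax operator is a ratio of differential operators (see also [Kr2], [Di]). Its flows at infinity are equations of finite order, in as many unknowns as the dispersionless system has.

Multiple poles have proved harder. Szablikowski and Błaszak ([SB]) attached an algebra of pseudodifferential operators to each pole, and observed that multiple poles lead to infinite expressions. Wu and Zhou ([WZ]) developed such a calculus for one finite pole. Deformations given by infinite series exist by the general bihamiltonian theory ([DZ], [CPS]), and the link with the multi-component KP hierarchy was studied in [TT]. Most recently, Carlet, van de Leur and Shadrin ([CLS]) obtained Hirota equations and Lax formulations for arbitrary pole orders. To our knowledge, it has remained open whether some choice of deformation and of variables closes the hierarchy in finite order in its own fields, and if not, how many fields are needed.

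We settle both questions. Let the poles have orders $n,m_1,\dots,m_N$, with $N\ge1$, and put
$$d=n+\sum m_\alpha,\qquad M=n-1+\sum(m_\alpha+1),\qquad R=n-1+2\sum m_\alpha .$$
Here $M$ is the number of dispersionless fields. We construct an analogue of the whole hierarchy whose flows at infinity are realized by polynomial systems in $R$ fields (Propositions 2 and 3). Our main result is that **no dispersionful analogue can be realized in finite order with fewer than $R$ fields** (Proposition 6). Since $R-M=\sum(m_\alpha-1)$, the hypothesis of [EOR] is necessary and sufficient for a finite-order analogue in the original fields. The same proposition shows that the corresponding hierarchies on curves of positive genus have no finite-order analogue at all. For $d\ge3$, every realization with $R$ fields has the dispersion law of our construction (Proposition 7).

The construction is a variant of those in [SB] and [WZ], its finite-order systems are the rational reductions of [Kr2], and it overlaps with [CLS]. We include it to show that the bound is attained. The new part is Sections 4 and 5. There we use the dispersion law, whose Miura invariance is proved in [AL]. We also use the idea, due to Kamchatnov and Shaykin ([KS], [Ka]), that in an integrable system the wave number is a function of the slowly varying background.

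## 2. Benney systems with multiple poles.

The phase space consists of the functions
$$E(p)=p^n+\sum_{l=0}^{n-2}a_lp^l+\sum_{\alpha=1}^N\sum_{l=1}^{m_\alpha}\frac{a_{\alpha,l}}{(p-p_\alpha)^l},\qquad a_{\alpha,m_\alpha}\ne0, \tag{1}$$
with distinct $p_\alpha$. Let $\pi_\alpha$ be the polar part at $p_\alpha$, let $\pi_\infty$ be the polynomial part, and put $m_\infty=n$. With $\{F,G\}=F_pG_x-F_xG_p$, Krichever's flows are
$$\partial_{\alpha,s}E=\{\pi_\alpha(E^{s/m_\alpha}),E\},\qquad \alpha=1,\dots,N,\infty,\quad s\ge1. \tag{2}$$

We always assume that the finite critical points $c_j$ of $E$ are simple and have distinct values $u^j$. These values are local coordinates, and $\partial_j=\partial/\partial u^j$.

The flows at infinity exist in any genus $g$ ([Kr1]). Let $E$ be a function on a curve of genus $g$, with poles of the same orders at points labelled $\infty,1,\dots,N$. Fix $a$-cycles. Let $\Omega_s$ be the abelian integral with zero $a$-periods whose only singularity is $\Omega_s=E^{s/n}+O(E^{-1/n})$ at $\infty$, and put $p=\Omega_1$. On a polydisc $U$ where $\mathrm dp(c_j)\neq0$ for all $j$, the flows are
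$$\partial_su^j=\mu^j_s\,u^j_x,\qquad \mu_s^j=\frac{\mathrm d\Omega_s}{\mathrm dp}(c_j). \tag{3}$$
For $g=0$ these are the flows $\partial_{\infty,s}$. We shrink $U$ whenever convenient.

Let $\nabla_j$ be the derivative in $u^j$ at fixed $E$. The integral $\nabla_j\Omega_s$ has zero $a$-periods, vanishes at $\infty$, and is singular only at $c_j$, where it has at most a simple pole. Comparing polar parts, we get
$$\nabla_j\Omega=\mu^j\,\nabla_jp \tag{4}$$
for every linear combination $\Omega$ of the $\Omega_s$, where $\mu^j$ is the same combination of the $\mu^j_s$.

Near $c_i$ put $y=E-u^i$ and expand $\Omega=\sum\Omega_{[l]}y^{l/2}$. Let $\Omega^{\rm odd}$ be the sum of the terms with $l$ odd. On such series $\nabla_j=\partial_j-\delta_{ij}\partial_y$, so (4) also holds for the odd parts. Since $\Omega_{[1]}=\mu^ip_{[1]}$, the coefficient of $y^{1/2}$ gives
$$\partial_j\mu^i=\Gamma_{ij}(\mu^j-\mu^i)\quad(j\ne i),\qquad p_{[1]}\,\partial_i\mu^i=\tfrac32\big(\Omega_{[3]}-\mu^ip_{[3]}\big), \tag{5}$$
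where $\Gamma_{ij}=\partial_j\log p_{[1]}$. Up to constants, the $\Omega$'s include all meromorphic functions with a pole only at $\infty$. These can be given arbitrary jets at $c_i$ and $c_j$. Hence:

**(I)** At each point of $U$ and for $j\ne i$, the linear forms $\Omega\mapsto\mu^j-\mu^i$ and $\Omega\mapsto\partial_i\mu^i$ are independent.

Let ${\cal A}=\bigoplus{\cal A}_l$ be the algebra of differential polynomials in $u$ with coefficients in ${\cal O}(U)$, graded by the number of $x$-derivatives. A *formal flow* is a system $u_t=\sum_{l\ge0}\epsilon^lX_l$, where $X_l$ has components in ${\cal A}_{l+1}$. Linearize it at a constant $u$ and insert $\eta\,e^{(kx+\omega t)/\epsilon}$. This gives $\omega\eta=A(u,k)\eta$, where $A$ is a matrix over $k\,{\cal O}(U)[[k]]$. The eigenvalues $v=\omega/k$ of $A/k$ are the *phase velocities*.

A *dispersionful analogue* is a family of commuting formal flows $\partial_s$, $s\ge1$, with $\partial_1=\partial_x$, which reduces to (3) at $\epsilon=0$ and in which some phase velocity depends on $k$. The last condition excludes the dispersionless hierarchy itself and its Miura transforms.

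A *model with $\rho$ fields* of a formal flow consists of:

- a formal flow $\phi_t=Z$ in $\rho$ unknowns that involves only finitely many $x$-derivatives of $\phi$;
- a substitution $\phi=\sum\epsilon^l\Theta_l$, with $\Theta_l\in{\cal A}_l^\rho$ and $\Theta_0$ an immersion, that carries the given flow into $\phi_t=Z$.

If $\rho$ equals the number of the $u^j$, a model is a Miura transformation to finite order. For larger $\rho$, it exhibits the flow on a formal invariant submanifold of a finite-order system.

The linearized substitution is injective and intertwines $A$ with the corresponding matrix $A_Z$. So every phase velocity is a root of
$$\chi_u(k,v)=\det\big(v-A_Z(\Theta_0(u),k)/k\big). \tag{6}$$
This is a polynomial in $k$ and $v$, monic of degree $\rho$ in $v$, with coefficients holomorphic in $u$.

For $g=0$, write $E=E_1/E_2$ with $E_2=\prod(p-p_\alpha)^{m_\alpha}$, and define
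$$\Delta(k,v)=E_2(p_+)E_2(p_-)\,\frac{E(p_+)-E(p_-)}{p_+-p_-},\qquad p_\pm=\frac{v\pm k}2 .$$

**Proposition 1.** *In any genus, the monodromy group of $E$ is $S_d$. For $g=0$, the polynomial $\Delta$ is irreducible and has degree $R$ in $v$.*

**Proof.** The monodromy group is transitive and is generated by the transpositions at the $u^j$, so it is $S_d$. By double transitivity, $\Delta$ is irreducible as a polynomial in $p_+$ over $\mathbf C(p_-)$. It has no factor depending on $p_-$ alone, because $E_1$ and $E_2$ are coprime. Its leading term in $v$ is $n(v/2)^R$. $\Box$

## 3. Dispersionful analogues.

In this section $g=0$. Let ${\cal R}$, ${\cal R}_\alpha$, ${\cal R}_\infty$ be the spaces of power series in $\epsilon$ with coefficients in
$${\cal A}[p,(p-p_1)^{-1},\dots,(p-p_N)^{-1}],\qquad {\cal A}((p-p_\alpha)),\qquad {\cal A}((p^{-1})),$$
respectively. We give them the associative product
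$$FG=\sum_{l\ge0}\frac{\epsilon^l}{l!}\,\partial_p^lF\cdot\partial_x^lG, \tag{7}$$
so that $p$ represents $\epsilon\partial_x$ and $\epsilon^{-1}[F,G]=\{F,G\}+O(\epsilon)$.

Call $F$ *regular at* $\alpha$ if $\pi_\alpha F=0$. The regular elements form a subalgebra, which is preserved by evolutionary derivations. An element of ${\cal R}$ that is regular at all $\alpha$, including $\infty$, is zero. Any $L=E+O(\epsilon)$ has a unique $m_\alpha$-th root in ${\cal R}_\alpha$ with a chosen leading term $E^{1/m_\alpha}$.

**Proposition 2.** *There is a unique $L=E+\sum_{l\ge1}\epsilon^lL_l\in{\cal R}$ such that each $L_l$ is a combination of the $(p-p_\alpha)^{-b}$ with $b\ge m_\alpha+2$, and $z_\alpha=L^{-1/m_\alpha}$ is regular at $\alpha$ for every finite $\alpha$. The equations*
$$\epsilon\,\partial_{\alpha,s}L=[P_{\alpha,s},L],\qquad P_{\alpha,s}=\pi_\alpha(L^{s/m_\alpha}), \tag{8}$$
*define pairwise commuting formal flows which reduce to (2) at $\epsilon=0$.*

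**Proof.** The coefficient of $\epsilon^l$ in $z_\alpha$ is $-m_\alpha^{-1}E^{-1-1/m_\alpha}L_l$ plus terms depending on $L_1,\dots,L_{l-1}$. The factor in front of $L_l$ has a zero of order exactly $m_\alpha+1$. So regularity of $z_\alpha$ prescribes precisely the coefficients of $(p-p_\alpha)^{-b}$ in $L_l$ with $b\ge m_\alpha+2$. This determines $L$, and $L_l$ has coefficients in ${\cal A}_l$.

Call $Y\in{\cal R}$ *tangent* if its polynomial part has degree at most $n-2$ and the variations of the $z_\alpha$ induced by $\delta L=Y$ are regular. Applying an evolutionary vector field to $L$ gives a tangent element. Conversely, the lowest $\epsilon$-coefficient of a tangent element has poles of order at most $m_\alpha+1$. It is therefore a unique ${\cal A}$-linear combination of the $\partial_jE$. Subtracting order by order, we see that each tangent element comes from a unique vector field.

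Let $P=P_{\alpha,s}$ and let $\beta$ be any pole. Write $P=G+Q$ in ${\cal R}_\beta$, where $G=L^{s/m_\alpha}$ if $\beta=\alpha$ and $G=0$ otherwise. Then $Q$ is regular at $\beta$, and $[P,L]=[Q,L]$. For $\beta=\infty$ this commutator has degree at most $n-2$. For finite $\beta$ it induces the regular variation $[Q,z_\beta]$. Thus $\epsilon^{-1}[P,L]$ is tangent, and (8) defines a flow. The grading is respected throughout, and the limit at $\epsilon=0$ is (2).

Take two flows $\partial,\partial'$, with $P=G+Q$ and $P'=G'+Q'$ at $\beta$. We have $\epsilon\partial G'=[Q,G']$, $\epsilon\partial'G=[Q',G]$ and $[G,G']=0$. Hence
$$\epsilon\partial P'-\epsilon\partial'P-[P,P']=\epsilon\partial Q'-\epsilon\partial'Q-[Q,Q'].$$
The left side lies in ${\cal R}$ and is regular at every $\beta$, so it vanishes. Thus $[\partial,\partial']L=0$, and the flows commute. $\Box$

**Proposition 3.** *The flows $\partial_{\infty,s}$ of (8) form a dispersionful analogue. They all have models in the same $R$ fields, with polynomial right-hand sides. The phase velocities of $\partial_{\infty,2}$ satisfy $\Delta(k,v)=0$.*

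**Proof.** Fix a finite $\alpha$ and put $m=m_\alpha$. The element $L^{-1}=z_\alpha^m$ is regular, and modulo $\epsilon$ it is $(p-p_\alpha)^m$ times a unit. We solve
$$L^{-1}=BV,\qquad V^{-1}=GB+C$$
order by order in $\epsilon$. Here $V$ is a regular unit, $G$ is regular, $B=(p-p_\alpha)^m+O(\epsilon)$ is a monic polynomial of degree $m$, and $C$ is a polynomial of degree less than $m$. Each step is a division of a power series by $(p-p_\alpha)^m$. Then $L=G+CB^{-1}$, so $\pi_\alpha L=CB^{-1}$. Therefore
$$L=\pi_\infty L+\sum_{\alpha=1}^NC_\alpha B_\alpha^{-1}. \tag{9}$$
Let $\phi$ consist of $a_0,\dots,a_{n-2}$ and the free coefficients of the $B_\alpha$ and $C_\alpha$. These are $R$ fields, and at $\epsilon=0$ the map $u\mapsto\phi$ is an immersion.

The coefficients of $P=P_{\infty,s}$ and of $\pi_\infty[P,L]$ are polynomials in the $\epsilon^l\partial_x^l\phi$. This gives the equations for the $a_l$. For each finite $\alpha$, define $\dot B$ and $\dot C$, of degree less than $m$, by the Euclidean divisions
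$$PB=B\tilde P+\epsilon\dot B,\qquad PC-C\tilde P=HB+\epsilon\dot C .$$
The remainders are again such polynomials. They are divisible by $\epsilon$ because the product is commutative at $\epsilon=0$. Substitution gives
$$\epsilon\big(\dot CB^{-1}-CB^{-1}\dot BB^{-1}\big)=[P,CB^{-1}]-H=\pi_\alpha[P,L].$$
The left side is injective as a function of $(\dot B,\dot C)$, since $B$ and $C$ are coprime modulo $\epsilon$. So (8) implies $\partial_{\infty,s}B=\dot B$ and $\partial_{\infty,s}C=\dot C$. This is the required model.

Finally, $P_{\infty,2}=p^2+b$, with $b$ independent of $p$. Linearize at a constant $u$ along an eigenvector with phase velocity $v(k)$. Let $Y(p,k)\neq0$ and $\beta(k)$ be the amplitudes of $\delta L$ and $\delta b$. Equation (8) becomes
$$(2p+k-v)\,Y=\beta\,\frac{E(p+k)-E(p)}k .$$
Hence $\beta\ne0$. Since $v(0)/2$ is a critical point of $E$, we may substitute $p=(v-k)/2$, which gives $\Delta(k,v)=0$. By Proposition 1 and $R\ge2$, the velocity $v$ is not constant. $\Box$

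**Remark.** If all $m_\alpha=1$, then $R=M$. In this case each $C_\alpha B_\alpha^{-1}$ has the form $\varphi_\alpha\partial^{-1}\psi_\alpha$, and (9) is the Lax operator of [EOR].

## 4. Dispersion laws.

We now allow any genus and any dispersionful analogue. For $\nu>-1/2$, define the fractional integral $J_\nu$, linear over ${\cal O}(U)$, by
$$J_\nu\,y^{l+1/2}=\frac{\Gamma(l+3/2)}{\Gamma(l+3/2+\nu)}\,y^{l+1/2+\nu},\qquad l\ge-1.$$
On odd parts it commutes with the operators $\nabla_j=\partial_j-\delta_{ij}\partial_y$.

**Proposition 4.** *There are an index $i$, an integer $r\ge1$, and holomorphic functions $f_1,f_2,\dots$ of one variable, with $f_1$ nowhere zero, such that one branch of the dispersion law of each $\partial_s$ is given parametrically by*
$$\omega_s=\sum_{a\ge1}f_a(u^i+y)\,J_{\nu_a}\Omega_s^{\rm odd},\qquad k=\omega_1,\qquad \nu_a=\frac ar-\frac12 . \tag{10}$$
*These are formal power series in $\xi=y^{1/r}$.*

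**Proof.** Let $X,Y$ range over linear combinations of the flows. Along an arbitrary $u(x)$, the linearization of $\epsilon X$ is an operator in $\epsilon\partial_x$ with symbol ${\bf A}_X=A_X(u,k)+O(\epsilon)$. Symbols are multiplied by (7), with $k$ in place of $p$. Linearizing $[X,Y]=0$ gives
$$\epsilon X({\bf A}_Y)-\epsilon Y({\bf A}_X)=[{\bf A}_X,{\bf A}_Y]. \tag{11}$$
In particular the matrices $A_Y$ commute. By (I), a generic $X$ has distinct $\mu^j_X$. So a single matrix $T=1+O(k)$ diagonalizes all the $A_Y$, with eigenvalues $\omega^j_Y=\mu^j_Yk+O(k^2)$.

Fix $i$ such that some $\omega_Y^i$ is not linear in $k$, and write $\omega_Y$ for $\omega^i_Y$. Choosing $X$ generic and shrinking $U$, we may assume that
$$\partial_i\mu_X^i\ne0,\qquad \omega_X=\mu^i_Xk+c\,k^{r+1}+\dots,\qquad c\ne0,$$
everywhere on $U$.

The gauge transformation by $T$ preserves the form of (11). At order $\epsilon$, the matrix commutators then have zero diagonal. The $i$-th diagonal entry, taken at the coefficient of $u^j_x$, reads
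$$(\mu_X^j-\partial_k\omega_X)\,\partial_j\omega_Y=(\mu_Y^j-\partial_k\omega_Y)\,\partial_j\omega_X .$$
Put $\kappa_j=\partial_j\omega_X/(\mu_X^j-\partial_k\omega_X)$ and $D_j=\partial_j+\kappa_j\partial_k$. We obtain
$$D_j\omega_Y=\mu^j_Y\,\kappa_j=\mu^j_Y\,D_jk\qquad\text{for all }Y. \tag{12}$$
Here $\kappa_j=O(k)$ for $j\ne i$, while $\kappa_i$ is $k^{1-r}$ times a unit.

We claim that $[D_j,D_i]=0$. For $j\neq i$ put
$$h=D_j\kappa_i-\Gamma_{ij}\kappa_i-\Gamma_{ji}\kappa_j,\qquad h'=D_i\kappa_j-\Gamma_{ij}\kappa_i-\Gamma_{ji}\kappa_j,$$
so that $[D_j,D_i]=(h-h')\partial_k$. Applying this operator to $\omega_Y$ and using (12) and (5), we find
$$(\mu^i_Y-\partial_k\omega_Y)\,h=(\mu^j_Y-\partial_k\omega_Y)\,h'.$$
By (12), $\mu^i_Y-\partial_k\omega_Y=\partial_i\omega_Y/\kappa_i$. So this equation is
$$\big(\partial_i\mu_Y^i+O(k)\big)\,\frac{kh}{\kappa_i}=\big(\mu^j_Y-\mu^i_Y+O(k)\big)\,h' .$$
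It holds for all $Y$, and (I) forces $h=h'=0$.

The equation $D_iq=0$ can be written $\partial_kq=-\kappa_i^{-1}\partial_iq$. It has a unique solution in ${\cal O}(U)[[k]]$ with any given value at $k=0$. Take the solution with $q|_{k=0}=u^i$. Then $y=q-u^i$ is $k^r$ times a unit. For $j\ne i$, the series $D_jq$ solves the same equation and vanishes at $k=0$, so it is zero. We may therefore use $\xi=y^{1/r}$ in place of $k$, and then $D_j$ becomes $\nabla_j=\partial_j-\delta_{ij}\partial_y$.

Now (12) is the linear system $\nabla_j\omega_s=\mu_s^j\nabla_j\omega_1$ for series in $\xi\,{\cal O}(U)[[\xi]]$. By (4), each term of (10) solves this system. Conversely, take any nonzero solution. Let $\xi^a$ be the lowest power occurring in it, and let $b_s$ be its coefficient in $\omega_s$. The equation with $j=i$ gives $b_s=\mu^i_sb_1$. The other equations, together with (5) and (I), give $\partial_jb_1=\Gamma_{ij}b_1$ for $j\ne i$. Thus $b_1/p_{[1]}$ depends on $u^i$ only, and subtracting a suitable $a$-th term of (10) removes the power $\xi^a$. Induction on $a$ proves (10). Since $k$ is $\xi$ times a unit, $f_1$ has no zeros. $\Box$

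Fix a value $u_*$ of $u^i$. Consider the space of coverings $E$ with a marked ramification point $c_i$ lying over $u_*$. Let ${\cal V}$ be the universal cover of the component that contains $U\cap\{u^i=u_*\}$. The $a$-cycles and the chosen roots are continued over ${\cal V}$. The series
$$K_\nu=J_\nu\,p^{\rm odd},\qquad W_\nu=J_\nu\,\Omega_2^{\rm odd}$$
converge for small $y$, and their coefficients are holomorphic on ${\cal V}$.

**Proposition 5.** *There is a point of ${\cal V}$ at which the following statements hold for every rational $\nu>-1/2$.*

*(i) The functions $K_\nu,W_\nu$ continue analytically along the ray $y>0$, and $W_0'/K_0'$ is unbounded as $y\to+\infty$.*

*(ii) If $\nu\ne0$, there are asymptotic expansions $K_\nu\sim F+B\log y$ and $W_\nu\sim F_1+B_1\log y$ as $y\to+\infty$. Here $F,B,F_1,B_1$ are Puiseux series, $B$ has exact order $y^{\nu-1}$, and $B_1=O(y^{\nu-1})$.*

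*(iii) If $K_\nu$ and $W_\nu$ are algebraically dependent, then $\nu=0$ and $g=0$.*

**Proof.** Join a base point near $E=\infty$ to the critical values by disjoint arcs. The corresponding transpositions form a connected graph on the $d$ sheets. If two of them share a sheet, they satisfy the braid relation. The cube of the half twist along the union of the two arcs then returns the covering to itself and exchanges the two ramification points. So the mark can be carried to any ramification point, with translations of $E$ keeping it over $u_*$.

Since $N\ge1$, some transposition joins a sheet at the pole $\infty$ to a sheet at another pole $\alpha$. Mark its ramification point. Move the critical values by an isotopy so that its arc, prolonged to infinity, becomes the ray $y>0$. Along this ray, the two points issuing from $c_i$ tend to $\infty$ and to $\alpha$. Hence $W_0'/K_0'$ grows like $y^{1/n}$. The formula
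$$K_\nu(y)=\frac1{\Gamma(\nu+1)}\int_0^y(y-\lambda)^\nu K_0'(\lambda)\,\mathrm d\lambda, \tag{13}$$
and the same formula for $W_\nu$, give the continuation. This proves (i).

Let $\gamma$ be the coefficient of $y^{-1}$ in the Puiseux expansion of $K_0$ at $+\infty$. We show that a small move in ${\cal V}$ makes $\gamma\neq0$. At a generic point all $\mathrm dp(c_j)\neq0$. There the $\nabla_jp$ span the abelian integrals that have zero $a$-periods, at most simple poles at the $c_j$, and a zero at $\infty$. One such integral is $\theta/\mathrm dE$, where $\theta$ is a differential whose only poles are simple ones at $\infty$ and $\alpha$, with residues $1$ and $-1$. Its expansions at these two points begin with $-E^{-1}/n$ and $E^{-1}/m_\alpha$. These coefficients differ, so $\gamma$ is not constant. Since $\gamma$ is invariant under translations of $E$, it is not constant on ${\cal V}$ either.

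Split the integral (13) at a large fixed $\Lambda$. The part over $[0,\Lambda]$ is $y^\nu$ times a power series in $1/y$. In the other part, a term $\lambda^{\sigma-1}$ of $K_0'$ contributes
$$y^{\nu+\sigma}\int_{\Lambda/y}^1(1-t)^\nu t^{\sigma-1}\,\mathrm dt .$$
The value $\sigma=0$ does not occur. So a logarithm can appear only when $\sigma$ is a negative integer, and its coefficient is then a multiple of $y^{\nu+\sigma}$. The term $\sigma=-1$ gives $B=\nu\gamma\,y^{\nu-1}/\Gamma(\nu+1)+\dots$. The same computation applies to $W_\nu$, which proves (ii).

Suppose $\Pi(K_\nu,W_\nu)=0$, with $\Pi$ an irreducible complex polynomial. Then $\Pi$ is not linear. Indeed, a linear relation would have no constant term and would pass to $K_0,W_0$, contradicting (i).

If $\nu\ne0$, uniqueness of asymptotic expansions gives $\Pi(F+Bt,F_1+B_1t)=0$ identically in $t$. So the curve $\Pi=0$ contains a line over the field of Puiseux series. Since $\Pi$ stays irreducible over this field, it is linear, a contradiction.

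Thus $\nu=0$. Consider the compact curve of ordered pairs of distinct points with equal values of $E$. It is irreducible by Proposition 1. Let $\tau_\pm$ be its two projections. The functions $K_0,W_0$ are abelian integrals on it, and $2\,\mathrm dK_0=\tau_+^*\mathrm dp-\tau_-^*\mathrm dp$.

If $\mathrm dK_0$ had a nonzero period, going repeatedly around that cycle would give infinitely many collinear points of $\Pi=0$. This is impossible, so $\mathrm dK_0$ is exact. Taking the trace under $\tau_+$ shows that $d\cdot\mathrm dp-E^*E_*\mathrm dp$ is exact. The differential $E_*\mathrm dp$ on the sphere has no residues, so it is exact too. Hence $p$ is a meromorphic function with a single simple pole, and $g=0$. $\Box$

## 5. The number of fields.

**Proposition 6.** *Suppose that the flow $\partial_2$ of a dispersionful analogue has a model with $\rho$ fields. Then $g=0$ and $\rho\ge R$. Moreover, the branch of Proposition 4 has the form*
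$$k=f(q)\,(p_+-p_-),\qquad v=p_++p_-,\qquad E(p_\pm)=q, \tag{14}$$
*where the function $f$ does not depend on $u$.*

**Proof.** Let $S$ be the degree of (6) in $k$. Say that a pair of series $(K,W)$ in $\xi$ has property $(*)$ if the series
$$K^{\rho+a-b}\,W^b,\qquad 0\le a\le S,\quad 0\le b\le\rho,$$
are linearly dependent. This means that all maximal minors of the matrix of their coefficients vanish. The property is unchanged by rescaling $\xi$. It is also unchanged by $(K,W)\mapsto(\lambda K,\lambda'W+\lambda''K)$ with $\lambda\lambda'\ne0$.

By (6), the pair $(K,W)=(\omega_1,\omega_2)$ has property $(*)$ at each point of $U$. Fix $u^i=u_*$. The functions $f_a$ enter (10) only through their Taylor series at $u_*$, so (10) defines $(K,W)$ on all of ${\cal V}$. The minors are holomorphic on ${\cal V}$ and vanish on an open set. Hence $(*)$ holds everywhere on ${\cal V}$.

Take the point of Proposition 5. Replace $E$ by $u_*+\delta^r(E-u_*)$ and $\xi$ by $\delta\xi$, with $\delta\neq0$. The new $p$ and $\Omega_2$ are triangular combinations of the old ones, up to constants. For a fixed integral $\Omega$, the series $J_\nu\Omega^{\rm odd}$ is multiplied by $\delta^{r\nu}$. Therefore
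$$(K^\delta,W^\delta)=\sum_{a\ge1}\delta^{a-1}f_a(u_*+\delta^ry)\,(K_{\nu_a},W_{\nu_a}) \tag{15}$$
has property $(*)$. Its minors are polynomials in $\delta$, so $(*)$ also holds at $\delta=0$. Thus $(K_{\nu_1},W_{\nu_1})$ has property $(*)$.

Proposition 5(iii) now gives $\nu_1=0$ and $g=0$. In particular $r=2$. In genus zero,
$$K_0=\tfrac12(p_+-p_-),\qquad W_0/K_0=p_++p_-,$$
where $p_\pm$ are the two roots of $E=u_*+y$ issuing from $c_i$. So $(*)$ gives a nonzero relation between $p_+-p_-$ and $p_++p_-$, of degree at most $\rho$ in the latter. By Proposition 1, $\rho\ge R$.

It remains to show that $f_a=0$ for $a\ge2$. Otherwise, take the least $a\geq2$ with $f_a\not\equiv0$, and choose $u_*$ with $f_a(u_*)\ne0$. Eliminate $\xi$ from (15) and regard $W^\delta$ as a power series in $k=K^\delta$ and $\delta$. The linear dependence $(*)$ holds over $\mathbf C(\delta)$, so this power series is algebraic. Each of its $\delta$-coefficients is then algebraic in $k$.

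The same is true for the pair $f_1(u_*+\delta^2y)(K_0,W_0)$. Indeed $K_0,W_0$ are algebraic in $y$, and each $\delta$-coefficient involves only a Taylor polynomial of $f_1$. For these two pairs, the coefficients of $\delta^{a-1}$ differ by
$$f_a(u_*)\Big(W_\nu-\frac{W_0'}{K_0'}\,K_\nu\Big),\qquad \nu=\frac{a-1}2>0 .$$
So this function is algebraic in $y$. But by Proposition 5(i) and (ii), its expansion at $+\infty$ contains $\log y$ with a nonzero coefficient. This contradiction proves (14), with $f=f_1/2$. $\Box$

Propositions 3 and 6 together show that the least possible number of fields is $R$. We now describe the case of equality.

**Proposition 7.** *If $\rho=R$ and $d\ge3$ in Proposition 6, then $f$ is constant, and $\chi_u(k,v)$ is a constant multiple of $\Delta(k/f,v)$. Thus, after rescaling $\epsilon$, the dispersion law of $\partial_2$ is that of Proposition 3.*

**Proof.** The proof of Proposition 6 shows that $(*)$ with $\rho=R-1$ fails outside a proper analytic subset of $U$. Outside this subset, $\chi_u$ is the minimal polynomial of $v$, so $[\mathbf C(k,v):\mathbf C(k)]=R$. By (14), $G=f^2$ is an algebraic function of $q$, of some degree $e$. Fix such a $u$ for which no $u^j$ is a zero, pole or branch point of $G$.

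Differentiating $\chi_u(k,v)=0$ shows that $\partial_jv$ and $\partial_kv$ lie in $\mathbf C(k,v)$. By (12), so does $\kappa_j$. On the other hand, $\nabla_jp=-1/\big(E''(c_j)(p-c_j)\big)$, and (14) gives
$$\kappa_j=\frac{k}{E''(c_j)\,(p_+-c_j)(p_--c_j)} .$$
Hence $\mathbf C(k,v)$ contains $p_+p_-$. It therefore contains $q$, $G$, and the field $\mathbf F=\mathbf C(v,p_+p_-,G)$, to which $k^2$ belongs.

The splitting field of $E(p)=q$ and the field $\mathbf C(q,G)$ have no finite branch point in common. Their intersection is therefore $\mathbf C(q)$, and they are linearly disjoint. So the curve of $\mathbf F$ has $e\binom d2$ sheets over the $q$-line, one for each branch of $G$ and each unordered pair of roots.

Over each $u^j$, the function $k^2=G\,(p_+-p_-)^2$ has $e$ simple zeros on this curve. In particular $k\notin\mathbf F$, so $[\mathbf C(k,v):\mathbf F]=2$. It follows that $k^2$ has exactly $R$ zeros on the curve of $\mathbf F$, counted with multiplicity.

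Thus $eM\le R<2M$, so $e=1$. A finite zero of $G$ would supply at least $\binom d2$ further zeros. This is impossible, since $R-M\le d-2$. Hence $1/G$ is a polynomial, of some degree $h$.

Let $q\to\infty$ with $p_+\to\infty$ and $p_-\to p_1$. Then $v\to\infty$, and since $\chi_u$ is monic in $v$, also $k\to\infty$. As $k^2$ has order $q^{2/n-h}$, we get $h<2/n$.

Suppose $h>0$. Then $n=h=1$. Each of the $\binom{d-1}2$ pairs of bounded roots contributes $1$ to the number of zeros of $k^2$ over $q=\infty$. Each of the $\binom{m_\alpha}2$ pairs tending to the same $p_\alpha$ contributes a further $2/m_\alpha$. Therefore
$$R\ge M+\binom{d-1}2+\sum(m_\alpha-1)=R+\binom{d-1}2,$$
which is false for $d\ge3$. So $f$ is constant. The polynomials $\chi_u$ and $\Delta(k/f,v)$ are irreducible and have a common root, so they are proportional. By continuity this holds for all $u\in U$. $\Box$

**Remarks.** 1) Proposition 6 uses the model only through the polynomial relation (6). It therefore also applies to systems whose linearization has a rational symbol, such as equations of Camassa–Holm type.

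2) For $d=2$, the proof of Proposition 7 leaves one further law, $f^2={\rm const}/(q-q_0)$. This is the law of Ito's system ([It]).

3) The flows (8) at finite poles are local in each order of $\epsilon$, but we do not claim that they have finite order. Deformations whose phase velocities are all independent of $k$ fall outside our definition. We also do not prove that equal dispersion laws imply Miura equivalence; see [AL] for this question.

**Example.** Let $E=p+a/(p-b)+c/(p-b)^2$, so that $M=3$ and $R=4$. With $\sigma=v-2b$, the equation $\Delta=0$ reads
$$(\sigma^2-k^2)^2-4a(\sigma^2-k^2)-16c\,\sigma=0 .$$
At $k=0$ the left side factors as $\sigma(\sigma^3-4a\sigma-16c)$. The cubic gives the three characteristic speeds of the Benney system. For generic $E$, analytic continuation in $k$ connects them with the fourth root. By Proposition 6, no other dispersionful analogue and no change of variables can dispense with the fourth field.
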